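# Fourth-order semiclassical quench dynamics of lattice Bose gases at any filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose-Hubbard model after a quench from a Mott insulator with $n$ atoms per site. The truncated-Wigner approximation (TWA) is usually justified by an expansion in $1/n$, which gives no control at unit filling. We prove that the kinetic energy and the density correlations have an expansion in $(U/J)^2$ that is uniform in the volume and in $n\ge1$, for bounded times and bounded $U\sqrt{n(n+1)}/J$. Its leading term is Gross–Pitaevskii dynamics with random phases and the fixed density $\sqrt{n(n+1)}$. One explicit correction reduces the error to $O((U/J)^4)$. On the cubic lattice we also prove that the usual TWA has an error of order $(U/J)^2$ that does not decay in time. At unit filling it overestimates the leading interaction shift of the saturated number variance by one eighth. No positive, site-independent sampling with uniform phases is correct through order $(U/J)^2$ at all times.

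## I. Introduction

Quenched optical-lattice gases provide reference data for many-body dynamics in two and three dimensions, where exact computation is rarely possible. A basic example is the exchange of kinetic and interaction energy after a Mott insulator is released into a shallow lattice. Nagao *et al.* [1] computed this process at unit filling with the TWA, replacing the Wigner function of each Fock state by a Gaussian [2]. They also studied density-correlation spreading at large filling. A later comparison with experiment found good agreement for the three-dimensional quench and clear deviations near the two-dimensional Mott transition [3]. An SU(3) version of the TWA was subsequently developed for strong interactions [4].

The accuracy of the method at unit filling has rested on such comparisons. Polkovnikov derived quantum corrections to the TWA as a formal series [5], with $1/n$ as the usual small parameter. Classical limits uniform in the volume have been proved for spins [6], and particle-propagation bounds are known for lattice bosons [7]. We know of no published volume-independent error bound for the TWA in this quench.

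In this paper we prove error bounds that hold down to $n=1$ and use them to improve the method. Theorem 1 gives approximations of arbitrary even order in $U/J$, and we write out the fourth-order one. Theorem 2 shows that the sampling of Ref. [1] is only second-order accurate and determines its persistent bias.

Several ingredients have precedents. Random phases at fixed amplitude were used at large filling in Ref. [8]. The quantity $\sqrt{n(n+1)}$ enters the Fock-state sampler of Olsen and Bradley [9], which is designed to approximate the Wigner moments and has a nonzero width. Our choice of density is the analogue of the classical spin length $\sqrt{S(S+1)}$. It is also known that the Wigner half quantum produces a spurious term in the classical collision integral [10]. The bias found below is a counterpart of that effect.

Section II defines the model and the classical ensembles. Section III presents the expansion, and Sec. IV treats the saturation of the redistributed energy. Section V concludes. The proofs are in Appendices A–D.

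## II. Classical-field approximations for the Bose-Hubbard Hamiltonian

On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with even $L\ge4$, consider

$$
\hat H(t)=-J(t)\sum_{\langle xy\rangle}(\hat a_x^\dagger\hat a_y+{\rm h.c.})+\frac{Uu(t)}2\sum_x\hat n_x(\hat n_x-1).
$$

We set $\hbar=1$ and use the largest hopping as the energy unit, so $U$ stands for $U/J$. The functions $J(t)$ and $u(t)$ are piecewise continuous and bounded by one in modulus. This includes a finite ramp of the lattice depth. A *sudden quench* means $J=u=1$. The initial state is $\prod_x|n\rangle_x$, and we define

$$
\nu=n(n+1),\qquad g=U\sqrt\nu .
$$

The observables are

$$
C_r(t)=\langle\hat n_0\hat n_r\rangle-n^2,\qquad X(t)=\langle\hat a_0^\dagger\hat a_e+{\rm h.c.}\rangle ,
$$

where $e$ is a unit lattice vector. The kinetic and interaction energies per site are $-dJX$ and $\frac12Uu\,(C_0+n^2-n)$.

A *sampler* draws independent, identically distributed fields $\alpha_x$ with uniform phases. The density $s=|\alpha_x|^2$ has a probability law on $[0,\infty)$ that is independent of $U$ and has finite moments. Call its mean $c_1$ and its variance $\sigma^2$. The fields evolve by

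$$
i\dot\alpha_x=-J\sum_{y\sim x}\alpha_y+Uu|\alpha_x|^2\alpha_x ,
$$

and $C_r$ is estimated by ${\rm Cov}(|\alpha_0|^2,|\alpha_r|^2)-\sigma^2\delta_{r0}$.

Let $G_t$ be the free propagator for $J=1$. Its Fourier transform is $e^{-i\omega_kt}$, with $\omega_k=-2\sum_\mu\cos k_\mu$. Put $q(t)=\sum_x|G_t(x)|^4$. For a sudden quench at $U=0$, the exact variance is $C_0=\nu[1-q(t)]$, while the sampler gives $(c_1^2-\sigma^2)[1-q(t)]$. We therefore call a sampler *admissible* if

$$
c_1^2-\sigma^2=\nu .
$$

The TWA of Ref. [1] has $c_1=n+\frac12$ and $\sigma^2=\frac14$. Its Gaussian has a small tail at negative $s$, and any repair of this tail that preserves the two moments is admissible.

The only admissible sampler with $\sigma=0$ has $s=\sqrt\nu$. We call it the *ring*. In the variable $\beta=\nu^{-1/4}\alpha$ it reads

$$
i\dot\beta_x=-J\sum_{y\sim x}\beta_y+gu|\beta_x|^2\beta_x,\qquad \beta_x(0)=e^{i\theta_x}. \tag{1}
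$$

An overline denotes the average over the independent uniform phases $\theta_x$, and $\Phi_{t,s}$ denotes the flow from time $s$ to time $t$.

## III. Energy redistribution and correlation spreading to fourth order

### A. An expansion that is uniform in the filling

**Theorem 1.** There are functions $F_{j,r}(g,t)$ and $Y_j(g,t)$, independent of $n$ and real analytic in $g$, with the following property. For every $d,K\ge1$, $T$ and $g_0$ there is a constant $C$ such that

$$
\Big|\frac{C_r(t)}{\nu}-\sum_{j<K}U^{2j}F_{j,r}(g,t)\Big|\le C\,U^{2K},\qquad
\Big|\frac{X(t)}{\sqrt\nu}-\sum_{j<K}U^{2j}Y_j(g,t)\Big|\le C|g|\,U^{2K} \tag{2}
$$

whenever $n\ge1$, $|g|\le g_0$ and $0\le t\le T$. The constant does not depend on $n$, $L$, $r$ or the ramp. The coefficients with $j<K$ are bounded with the same uniformity. The leading ones are

$$
F_{0,r}=\overline{|\beta_0(t)|^2|\beta_r(t)|^2}-1,\qquad Y_0=\overline{\beta_0^*(t)\beta_e(t)+{\rm c.c.}}
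$$

Thus one bound covers both weak coupling at $n=1$ and large filling at arbitrary fixed $Un/J$. In the second regime, a truncated power series in $U$ has an error that does not vanish as $n\to\infty$.

### B. Explicit corrections

Write $\varrho_x=|\beta_x|^2$, $\partial_x=\partial/\partial\beta_x$ and $\partial_x^*=\partial/\partial\beta_x^*$, and define

$$
\mathcal I=\sum_x\Big(\tfrac18\partial_{\varrho_x}+\tfrac18\partial_{\varrho_x}^2+\tfrac1{12}\partial_{\varrho_x}^3\Big),\qquad
\mathcal M_s=\frac{igu(s)}4\sum_x(\beta_x\partial_x-\beta_x^*\partial_x^*)\,\partial_x\partial_x^* .
$$

With $f=\varrho_0\varrho_r$, the first correction is

$$
g^2F_{1,r}=\overline{[\mathcal I(f\circ\Phi_{t,0})](\beta(0))}+\int_0^t\!ds\;\overline{[\mathcal M_s(f\circ\Phi_{t,s})](\beta(s))}-\frac{1+\delta_{r0}}4 . \tag{3}
$$

The same formula gives $g^2Y_1$ if $f=\beta_0^*\beta_e+{\rm c.c.}$ and the last term is omitted. The $\mathcal M$ term is the first quantum correction of Ref. [5]. Equations (1) and (3) require only classical trajectories and their derivatives, and by Theorem 1 they have error $O(U^4)$ at every filling.

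A simpler correction needs no derivatives. Release $k$ bosons from one site into an otherwise empty lattice. Let $W_r(k,t)$ be the coefficient of $U^2$ in $\sum_x\langle\hat n_x\hat n_{x+r}\rangle$ for that problem, and set

$$
B_r(t)=-3W_r(2,t)+\tfrac43W_r(3,t)-\tfrac14W_r(4,t). \tag{4}
$$

**Corollary 1.** With the uniformity of Theorem 1,

$$
\Big|\frac{C_r(t)}\nu-F_{0,r}(g,t)-U^2B_r(t)\Big|\le C\,U^2g^2=\frac{Cg^4}{\nu}. \tag{5}
$$

The function $B_r$ is the same for all fillings and interaction strengths. For a sudden quench,

$$
B_0(t)=-\frac d3\,t^4+O(t^5). \tag{6}
$$

### C. Spreading of density correlations

Theorem 1 holds for every separation $r$. Up to $O(U^2)$, the normalized correlation profile therefore depends on the filling and the interaction only through $g$. There is also no term linear in the interaction. For a sudden quench, the proof gives

$$
\frac{C_r(t)}\nu=\delta_{r0}-\sum_y|G_t(y)|^2|G_t(r-y)|^2+O(g^2),
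$$

uniformly in $n$, $L$ and $r$. For small $g$, this is a rigorous form of the insensitivity to the final interaction that Ref. [1] explained by a Hartree–Fock argument.

## IV. Saturation of the redistributed energy

Consider a sudden quench. Energy conservation makes the kinetic energy per site equal to $-UC_0/2$, so $C_0$ determines both energies. On the infinite lattice, define

$$
f_\tau=|G_\tau|^2G_\tau,\qquad h_\tau(k)={\rm Im}\big[e^{i\omega_k\tau}\hat f_\tau(k)\big],\qquad
\Gamma=16\int\!\frac{d^dk}{(2\pi)^d}\Big[\int_0^\infty\!h_\tau(k)\,d\tau\Big]^2,
$$

where $\hat f_\tau(k)=\sum_xe^{-ik\cdot x}f_\tau(x)$.

**Theorem 2.** Fix $d\ge3$ and $n\ge1$. For the exact dynamics, and for any admissible sampler,

$$
C_0(t)=\nu[1-q(t)]+U^2V(t)+R,\qquad |R|\le C\,U^4(1+t)^{20d+4}, \tag{7}
$$

where $C$ is independent of $L$, $U$ and $t$. Taking $L\to\infty$ and then $t\to\infty$,

$$
V_{\rm exact}\to-\Gamma\nu^2,\qquad V_{\rm sampler}\to-\Gamma\nu(\nu+\sigma^2),\qquad \frac1{2d}\le\Gamma<\infty. \tag{8}
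$$

The limit describes a second-order prethermal plateau, of the type known for fermions [11]. By Eq. (7), the error of a sampler in the thermodynamic limit is $-\Gamma\nu\sigma^2U^2+o(U^2)$ when $U\to0$ and $t\to\infty$ with $U^2t^{20d+4}\to0$.

For the TWA, $\sigma^2=\frac14$. It therefore overestimates the interaction shift of the plateau by the fraction $1/(4\nu)$, which is $1/8$ at unit filling. The ring is the only admissible sampler without this bias.

**Corollary 2.** For $d\ge3$, no sampler reproduces $C_0(t)$ in the thermodynamic limit with error $o(U^2)$ at every fixed time.

*Proof.* A sampler that is not admissible fails at $U=0$. An admissible sampler with $\sigma>0$ fails at large $t$ by Eq. (8). The ring fails at small $t$ by Eqs. (5) and (6). ∎

Fourth order therefore cannot be reached by changing the sampling law alone.

The lower bound on $\Gamma$ also shows how this bias depends on the coordination number $z=2d$. Its coefficient is at least $\nu/(4z)$ for the TWA. It is thus not bounded, uniformly in $z$, by a multiple of $(U/U_c)^2$, where $U_c\sim z$ is the mean-field Mott threshold.

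## V. Conclusions

We have proved volume-independent error bounds for classical-field simulations of the Mott quench, valid down to unit filling and including the ramp. Sampling at density $\sqrt{n(n+1)}$ removes the persistent second-order bias of the TWA. Adding Eq. (3) or Eq. (4) improves the error in the normalized density correlations from second to fourth order in $U/J$. For the interaction energy at unit filling, the improvement is from $U^3$ to $U^5$.

The results are asymptotic and the constants are not optimized. They do not certify a numerical accuracy at the experimental value $U/J=3.41$, and we have performed no simulations. The regime $g\to\infty$ and the final approach to thermal equilibrium are not covered.

## Appendix A: Dependence on the filling

Put $\epsilon=\nu^{-1/2}$, so that $U=\epsilon g$. Let $E$ denote either $C_r/\nu$ or $X/\sqrt\nu$.

**Lemma 1.** At fixed $L$, the Taylor series of $E$ in $g$ is $\sum_kg^kp_k(\epsilon^2)$. Each $p_k$ is a polynomial of degree at most $k/2$ whose coefficients do not depend on $n$. It vanishes for odd $k$ in the case of $C_r$, and for even $k$ in the case of $X$.

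*Proof.* Let $\Theta$ be complex conjugation in the Fock basis, followed by $\hat a_x\to-\hat a_x$ on one sublattice. This antiunitary map sends $\hat H(J,U)$ to $-\hat H(J,-U)$ and preserves the initial state up to a sign. Hence $C_r$ is even in $U$ and $X$ is odd. This is the dynamical symmetry of Ref. [12].

Set $m=n+\frac12$ and $s=|\alpha|^2$. The Laplace transform of the Wigner function $2(-1)^ne^{-2s}L_n(4s)$ is

$$
\langle e^{-\zeta s}\rangle_W=(1-\zeta^2/4)^{-1/2}\exp[-2m\,{\rm artanh}(\zeta/2)]. \tag{A1}
$$

It is invariant under $(\zeta,m)\to(-\zeta,-m)$. Therefore $\langle s^p\rangle_W$ is a polynomial in $m$ of degree $p$ and parity $(-1)^p$.

The operator $(\hat n_0+\frac12)(\hat n_r+\frac12)-\frac14$ has expectation $C_r+\nu$ and Weyl symbol $s_0s_r-(1+\delta_{r0})/4$. The symbol of the bond operator is homogeneous of degree two. The symbol of the interaction is $\frac12Uu\sum_xs_x^2$, up to constants and a multiple of the conserved particle number.

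Free evolution preserves degrees. A Moyal commutator with a homogeneous quartic symbol changes a degree by $+2$ or $-2$. The coefficient of $U^k$ in $C_r$ is thus a polynomial in $m$ of degree at most $k+2$ and parity $(-1)^k$. For $X$, the degree is at most $k+1$ and the parity is $(-1)^{k+1}$.

All surviving coefficients are even in $m$, so they are polynomials in $\nu=m^2-\frac14$. They vanish at $\nu=0$, because $C_r=X=0$ in the vacuum. Dividing by $\nu$ or $\sqrt\nu$ and substituting $U=\epsilon g$ proves the lemma. ∎

## Appendix B: Semiclassical expansion uniformly in the volume

### 1. Husimi equation

Let $\mu_t$ be the Husimi probability measure of the exact state, in the variable $\beta=\sqrt\epsilon\,\alpha$. Then $\int F\,d\mu_t$ is the expectation of the antinormally ordered quantization of $F$. The product rule for such symbols is

$$
F\star F'=\sum_\kappa\frac{(-\epsilon)^{|\kappa|}}{\kappa!}\,(\partial^{*\kappa}F)(\partial^\kappa F'),
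$$

with $\kappa$ a multi-index. Reordering the interaction only adds constants and a multiple of the particle number. We obtain the exact equation

$$
\frac d{dt}\int F\,d\mu_t=\int(\mathcal L_t+\epsilon\mathcal D_t)F\,d\mu_t,\qquad
\mathcal D_t=\frac{igu(t)}2\sum_x\big(\beta_x^2\partial_x^2-\beta_x^{*2}\partial_x^{*2}\big), \tag{B1}
$$

where $\mathcal L_t$ generates the flow (1). The density of $\mu_t$ is a polynomial times a Gaussian. Equation (B1) therefore holds for polynomials and for smooth $F$ with bounded derivatives.

### 2. Occupation bounds

We use an exponential version of the weighted particle-number method [7]. Take $T\ge1$ and fix a site $x$. Put

$$
w_y=e^{-{\rm dist}(x,y)/T},\qquad \hat N_w=\sum_yw_y\hat n_y,\qquad S=\sum_yw_y\le C_dT^d,\qquad \vartheta(t)=e^{-8dt/T}.
$$

The interaction commutes with $\hat N_w$, so

$$
\frac d{dt}\langle e^{\vartheta\hat N_w}\rangle=\big\langle e^{\vartheta\hat N_w/2}(\dot\vartheta\hat N_w+\hat R)\,e^{\vartheta\hat N_w/2}\big\rangle .
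$$

Here $\hat R$ is a Hermitian one-body operator with only nearest-neighbor entries. Their moduli are at most $2\sinh(\vartheta|w_y-w_{y'}|/2)\le4\vartheta\min(w_y,w_{y'})/T$. Bounding this matrix by its row sums gives $\hat R\le8d\vartheta\hat N_w/T=-\dot\vartheta\hat N_w$. Hence $\langle e^{\vartheta(T)\hat n_x}\rangle\le e^{nS}$ for $t\le T$.

Put $c=1-e^{-\vartheta(T)}$. Since $n\le1/\epsilon$,

$$
\int e^{c|\beta_x|^2/\epsilon}d\mu_t=\langle(1-c)^{-\hat n_x-1}\rangle\le e^{1+S/\epsilon}.
$$

With $M=(S+1)/c$, Markov's inequality now gives

$$
\int|\beta_x|^{2p}d\mu_t\le C_pT^{dp},\qquad \int_{|\beta_x|^2>M}|\beta_x|^{p}d\mu_t\le C_{p,T}\,e^{-1/\epsilon}, \tag{B2}
$$

uniformly in $n$, $U$ and $L$.

For classical trajectories, direct differentiation similarly gives

$$
|\beta_x(t)|^2\le e^{4d}\sum_yw_y|\beta_y(0)|^2\qquad(t\le T). \tag{B3}
$$

In particular, ring trajectories stay strictly inside $|\beta_x|^2<M$ for every real $g$.

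### 3. Expansion

For a polynomial $F$, let $|F|$ be the sum of the moduli of its coefficients.

**Lemma 2.** There are linear functionals $e_i(F;g,t)$, independent of $n$ and real analytic in $g$, such that

$$
\Big|\int F\,d\mu_t-\sum_{i<I}\epsilon^ie_i(F;g,t)\Big|\le C\epsilon^I|F|,\qquad |e_i|\le C|F|\quad(i<I),
$$

for $t\le T$ and $|g|\le g_0$. The constant depends only on $d,T,g_0,I$ and $\deg F$. The leading term is $e_0=\overline{F(\beta(t))}$.

*Proof.* For smooth functions use the norms

$$
\|F\|_k=\sup|F|+\sum_{j=1}^k\sum_{x_1,\dots,x_j}\sup|\nabla_{x_1}\cdots\nabla_{x_j}F| ,
$$

where $\nabla_x$ is the real gradient in $\beta_x$.

*Cutoff.* Choose a smooth, compactly supported radial function $\chi$, with $0\le\chi\le1$, that equals one for $|\beta|^2\le M$. Multiply the nonlinearity in Eq. (1) and the coefficients of $\mathcal D$ by $\chi(\beta_x)$, and mark the resulting objects with a tilde. Replace the polynomial $F$ by $\tilde F(\beta)=F((\chi(\beta_x)\beta_x)_x)$. Then $\|\tilde F\|_k\le C|F|$, and by Eq. (B2) the replacement costs at most $Ce^{-1/\epsilon}|F|$.

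*Flow.* Define

$$
a_j(t)=\max_y\sum_{x_1,\dots,x_j}\sup|\nabla_{x_1}\cdots\nabla_{x_j}(\tilde\Phi_{t,s})_y| .
$$

Each component of the cutoff vector field involves $2d+1$ sites and has bounded derivatives of every positive order. Differentiating the integral equation gives

$$
a_j(t)\le C\delta_{j1}+C\int_s^t\big[a_j+{\rm poly}(a_1,\dots,a_{j-1})\big]dt' .
$$

Gronwall's inequality and induction bound every $a_j$ independently of $L$. By the chain rule, $P_{s,t}F=F\circ\tilde\Phi_{t,s}$ satisfies $\|P_{s,t}F\|_k\le C\|F\|_k$. We also have $\|\tilde{\mathcal D}F\|_k\le C\|F\|_{k+2}$.

*Evolution.* Differentiate $\int P_{s,t}F\,d\mu_s$ with respect to $s$ and use Eq. (B1). The terms $\mathcal L-\tilde{\mathcal L}$ and $\mathcal D-\tilde{\mathcal D}$ are controlled by Eq. (B2). Hence

$$
\int F\,d\mu_t=\int P_{0,t}F\,d\mu_0+\epsilon\int_0^t\!ds\int\tilde{\mathcal D}_sP_{s,t}F\,d\mu_s+O(e^{-1/\epsilon}\|F\|_2).
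$$

Iterating $I$ times leaves integrals against $\mu_0$ and a remainder $O(\epsilon^I\|F\|_{2I+2})$.

*Initial state.* The measure $\mu_0$ is a product of one-site laws $\pi_\epsilon$. Under $\pi_\epsilon$ the phase is uniform, and $|\beta|^2/\epsilon$ has the Gamma distribution with shape $n+1$. Let $\pi_0$ be the uniform law on the unit circle.

We have $\epsilon n=\sqrt{1+\epsilon^2/4}-\epsilon/2$. By Stirling's series, each moment $\int|\beta|^pd\pi_\epsilon=\epsilon^{p/2}\,\Gamma(n+1+p/2)/n!$ has an asymptotic expansion in $\epsilon$ with leading term one. The central moments of the Gamma law also give

$$
\int(|\beta|-1)^{2I}d\pi_\epsilon\le\int(|\beta|^2-1)^{2I}d\pi_\epsilon=O(\epsilon^I).
$$

Taylor's formula along rays, about $|\beta|=1$, therefore yields

$$
\delta:=\pi_\epsilon-\pi_0=\sum_{i=1}^{I-1}\epsilon^i\ell_i+\epsilon^I\ell_I^\epsilon .
$$

Each $\ell$ integrates derivatives of orders $1,\dots,2I$ against measures of bounded total variation. For $i<I$, these measures are independent of $n$ and supported on the circle.

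Order the sites and expand $\bigotimes_x(\pi_0+\delta)$, stopping when $I$ factors $\delta$ have been chosen. All other factors are probability measures. Each chosen site carries at least one derivative, so the sum over chosen sites is bounded by $\|F\|_{2I^2}$. This gives the expansion of $\int F\,d\mu_0$, uniformly in $L$, and completes the estimate.

*Analyticity.* The coefficients involve only derivatives along ring trajectories, where $\chi=1$ in a neighborhood. They are integrals over compact sets of derivatives of the original flow, which depends analytically on $g$ and on the initial data. ∎

## Appendix C: Proofs of Theorem 1 and the correction formulas

### 1. The expansion

Up to an additive constant, $E=\int F\,d\mu_t$, where $F$ is a polynomial in $\beta,\beta^*$ and $\epsilon$. For $C_r$, take the antinormal symbol of $\epsilon^2[(\hat n_0+\frac12)(\hat n_r+\frac12)-\frac14]$. Lemma 2 gives

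$$
E=\sum_{i<I}\epsilon^iE_i(g)+O(\epsilon^I), \tag{C1}
$$

with analytic coefficients and with $E_0$ equal to the ring average.

Next split the generator in Eq. (B1) into hopping and $g$ times an interaction part. On polynomials of bounded degree, the interaction part is bounded in $|\cdot|$ and raises the degree by at most two. Free evolution multiplies $|F|$ by at most $\|G\|_1^{\deg F}$, where $\|G\|_1\le CT^{d/2}$ for times up to $T$. Duhamel's formula and Lemma 1 give, for every $N\ge1$,

$$
E=\sum_{k<N}g^kp_k(\epsilon^2)+g^N\int_0^t\!ds\int R_{N,s}\,d\mu_s . \tag{C2}
$$

Here $R_{N,s}$ is a polynomial in $\beta,\beta^*,\epsilon$, with degree and norm bounded independently of $L$. Applying Lemma 2 to it gives

$$
E=\sum_{k<N}g^kp_k(\epsilon^2)+g^N\Big[\sum_{i<I}\epsilon^i\rho_{N,i}(g)+O(\epsilon^I)\Big], \tag{C3}
$$

with uniformly bounded $\rho_{N,i}$. Compare Eqs. (C1) and (C3) as $n\to\infty$ at fixed $g$. Uniqueness of asymptotic expansions implies

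$$
E_i(g)=\sum_{k<N}g^k\,[\epsilon^i]p_k+g^N\rho_{N,i}(g), \tag{C4}
$$

where $[\epsilon^i]$ extracts a coefficient.

For odd $i$ the sum is zero. Thus $E_i$ vanishes to every order at $g=0$, and analyticity gives $E_i\equiv0$.

For $i=2j>0$, take $N=2j$. The sum is again zero, by the degree bound in Lemma 1. Hence $E_{2j}/g^{2j}$ is analytic and uniformly bounded. This quotient defines $F_{j,r}$ or $Y_j$, and $\epsilon^{2j}E_{2j}$ becomes the $j$th term in Eq. (2).

Finally take $N=I=2K$. Every $p_k$ with $k<N$ has degree below $2K$ in $\epsilon$. Equations (C3) and (C4) then give

$$
E-\sum_{i<2K}\epsilon^iE_i=O(g^{2K}\epsilon^{2K})=O(U^{2K}).
$$

For $X$ we may take $N=2K+1$, since $p_{2K}=0$. This supplies the additional factor $|g|$ and proves Theorem 1. Equation (C2) with $N=2$ gives the estimate in Sec. III C. ∎

### 2. Equation (3)

The Taylor coefficients in $g$ can be computed exactly with polynomial Weyl symbols. In the scaled variables, the Moyal generator is $\mathcal L_s+\epsilon^2\mathcal M_s$. Replace $\zeta$ by $\epsilon\zeta$ in Eq. (A1) and use $\epsilon m=\sqrt{1+\epsilon^2/4}$. This gives

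$$
\langle e^{-\zeta\varrho}\rangle_W=e^{-\zeta}\Big[1+\epsilon^2\Big(-\frac\zeta8+\frac{\zeta^2}8-\frac{\zeta^3}{12}\Big)+O(\epsilon^4)\Big].
$$

On polynomials, the initial Wigner average is therefore the ring average of $1+\epsilon^2\mathcal I+O(\epsilon^4)$. The observable has symbol $\varrho_0\varrho_r-\epsilon^2(1+\delta_{r0})/4$.

Collecting the terms of order $\epsilon^2$ shows that the two sides of Eq. (3) have the same Taylor series in $g$. Both are analytic, so they are equal. The argument for $Y_1$ is identical.

### 3. Corollary 1

Equation (C4) with $N=4$ gives $F_{1,r}=[\epsilon^2]p_2+O(g^2)$. Since $U^4\le U^2g^2$, it remains to show that $[\epsilon^2]p_2=B_r$. By Lemma 1, $[\epsilon^2]p_2$ is the derivative at $n=0$ of the $U^2$ coefficient of $C_r$.

Normal-order the $U^2$ term of the Heisenberg operator $\hat n_0\hat n_r$. It has degree at most eight. Only the diagonal monomials $\prod_y\hat a_y^{\dagger k_y}\hat a_y^{k_y}$ have nonzero Mott expectation, equal to $\prod_yn(n-1)\cdots(n-k_y+1)$. Those involving two or more sites are $O(n^2)$. By translation invariance, the single-site monomials sum to $W_r(n,t)$.

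The required derivative is therefore $\partial_kW_r(0,t)$. The polynomial $W_r(k,t)$ has degree at most four in $k$ and vanishes at $k=0$ and $k=1$. Lagrange interpolation at $k=0,\dots,4$ gives Eq. (4).

For Eq. (6), note that the $U^2t^4$ term is of second order in the hopping. At this order, one of $k$ bosons reaches a given neighbor with probability $kt^2[1-U^2(k-1)^2t^2/12+\cdots]$. The hop changes $\sum_x\hat n_x^2$ by $-2(k-1)$. Hence $W_0(k,t)=\frac d3k(k-1)^3t^4+O(t^5)$, whose derivative at $k=0$ is Eq. (6). ∎

## Appendix D: Proof of Theorem 2

### 1. Remainder

Use Eq. (C2) with $N=4$ and $T=1+t$. The four free evolutions act on degrees at most $4,6,8,10$ and cost $T^{14d}$. The time integrals cost $T^4$. The moments of degree twelve cost $T^{6d}$ by Eq. (B2). This proves Eq. (7) for the exact dynamics.

For a sampler, use the classical Duhamel formula and Eq. (B3). The odd orders vanish by the symmetry $\alpha_x\to(-1)^x\alpha_x^*$, $U\to-U$, where $(-1)^x$ is the sublattice sign.

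### 2. Diagrams

Let $\gamma$ be the product complex Gaussian measure with variance $c_1$. Let $\varphi(t)=G_t*\alpha$, and put $Q_t=\sum_x{:}|\varphi_x(t)|^4{:}$, with Wick ordering relative to $\gamma$. Modulo constants and the conserved particle number, the interaction is $UQ/2$ and the observable is $Q/|\Lambda|$. Thus

$$
V_{\rm sampler}(t)=\frac1{4|\Lambda|}\int_{t>s_1>s_2>0}\mathbb E\,\{\{Q_t,Q_{s_1}\},Q_{s_2}\},
$$

with $\{\alpha_x,\alpha_y^*\}=-i\delta_{xy}$.

Expand the brackets in Wick monomials. The constant term vanishes because $\gamma$ is invariant under the flow. The expectation of any other monomial is a sum of products of on-site cumulants $c_k$ with $k\ge2$, where $c_k$ involves $k$ fields and $k$ conjugate fields. This gives

$$
V_{\rm sampler}=c_4A_4+c_1c_3A_3+c_2^2A_{22}+c_1^2c_2A_2,\qquad c_2=\sigma^2-c_1^2=-\nu . \tag{D1}
$$

Each $A(t)$ is independent of the sampler and is a time integral of a finite sum of diagrams.

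A diagram has three four-valent vertices $O,1,2$, at times $t,s_1,s_2$. It also has one or two cumulant vertices at time zero. Every line is a factor $G$ or $G^*$, and no line joins a vertex to itself. Let $p_{O1},p_{O2},p_{12}$ count the lines between the first three vertices. The brackets require $p_{O1}\ge1$ and $p_{O2}+p_{12}\ge1$.

At fixed $t$, all diagrams converge as $L\to\infty$, because $G_t\in\ell^1(\mathbb Z^d)$. From now on we work on $\mathbb Z^d$.

Neumann's addition formula for Bessel functions and Parseval's identity give

$$
q(t)=\Big[\frac1\pi\int_0^\pi J_0\big(4t\sin\tfrac\theta2\big)^2d\theta\Big]^d=O\big((t^{-1}\log t)^d\big).
$$

We also have $\|f_t\|_2=\|G_t\|_6^3\le q(t)^{3/4}$. For $d\ge3$, it follows that $\|f_t\|_2$ is integrable, so $\Gamma<\infty$, and that

$$
t^2q(t)\to0,\qquad t^2\|f_t\|_2\to0,\qquad t\,q(t)^{1/2}\to0 . \tag{D2}
$$

**Lemma 3.** If every cut of a diagram contains at least four lines, its position sum is bounded by $\sup_{\tau\ge t/3}q(\tau)$. Its time integral therefore tends to zero.

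*Proof.* One of the gaps $t-s_1$, $s_1-s_2$, $s_2$ is at least $t/3$. The corresponding cut contains four lines $l_1,\dots,l_4$ of at least this duration.

The Nash-Williams–Tutte theorem [13] states that a multigraph has two edge-disjoint spanning trees if every partition of its vertices into $j$ parts has at least $2(j-1)$ crossing edges. Our graph has at least $2j$ crossing edges, so the condition survives the deletion of any two lines.

Delete first $l_1,l_2$ and then, separately, $l_3,l_4$. We obtain four spanning trees. Each line $l$ belongs to $m_l\le2$ of them, and $m_l\le1$ for the four long lines.

Distribute each factor $|G_l|$ equally among the trees containing it, bound unused lines by their supremum, and apply Hölder's inequality with exponent four. With one vertex fixed, a sum over a tree factorizes. The result is at most $\prod_l\|G_l\|_{4/m_l}$. Every factor is at most one, and each long line contributes at most $\|G_l\|_4$. ∎

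In a diagram with one cumulant vertex of degree at least four, a cut with fewer than four lines requires one of the multiplicities $p$ to be at least three. The same holds with two cumulant vertices if triple lines to these vertices are included. Only diagrams with a triple line can therefore survive. A triple line equals $f$ or $f^*$, since each of its end points has two incoming and two outgoing lines.

### 3. Terms that decay

**$A_4$ and $A_3$.** The three multiplicities sum to two and three, respectively. The bracket conditions exclude a multiplicity of three, so both functions tend to zero by Lemma 3.

**$A_{22}$.** The vertices $O,1,2$ form a path of single lines. A triple line can only join an end $v$ of this path to a cumulant vertex. Summing over these two vertices leaves an effective line of $\ell^2$ norm $\|f_{s_v}\|_2$, because convolution with $G$ is unitary. Here $s_v$ is the time of $v$. There are three cases.

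- If there is a triple line at $v=O$, the position sum is at most $\|f_t\|_2$.
- If there is exactly one triple line and $v\ne O$, the remaining graph is a triangle with double sides. One side has duration $t$. The sum is at most $\|f_{s_v}\|_2\|G_t\|_\infty^2\le\|f_{s_v}\|_2\,q(t)^{1/2}$.
- If there are triple lines at both $1$ and $2$, then $O$ is the middle vertex. The sum over orientations factorizes into two first-order corrections to $\mathbb E|\alpha_0|^2$. Each vanishes, at every value of its interaction time, by number conservation.

Equation (D2) and the integrability of $\|f_\tau\|_2$ give $A_{22}\to0$.

**$B_0$.** The normal-ordered expansion in Appendix C gives diagrams with one initial vertex. Each commutator contracts annihilators of one factor with creators of the other, so $p_{O1}\le2$ and $p_{O2}+p_{12}\le2$. The initial vertex has degree at least four. Lemma 3 gives $B_0\to0$.

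### 4. The surviving term

Set $c_1=1$ to compute $A_2$. The coefficient of $c_2$ in $\mathbb EF$ is $\frac14\mathbb E_\gamma[Q_0F]$. The flow generated by $Q_{s_2}$ preserves $\gamma$, so integration by parts gives

$$
A_2(t)=-\lim_{L\to\infty}\frac1{16|\Lambda|}\int_{t>s_1>s_2>0}\mathbb E_\gamma\big[\{Q_t,Q_{s_1}\}\{Q_0,Q_{s_2}\}\big].
$$

These diagrams have four four-valent vertices, so opposite pairs of vertices have equal multiplicity. Again there are three cases with a triple line.

If $p_{12}=3$, the diagram is a cycle with lines $G,f,G,f$, up to conjugation. By Parseval's identity it is bounded by $\|f_{s_1-s_2}\|_2\|f_t\|_2$, whose time integral tends to zero.

If $p_{O2}=3$, the bound is $\|f_{t-s_2}\|_2\|f_{s_1}\|_2$. One of these durations is at least $t/2$, so this integral also tends to zero.

If $p_{O1}=3$, the diagram pairs the quadratic Wick components of the two brackets. There are eight ways to contract two lines in one direction and one in the other. The quadratic component of $\{Q_t,Q_s\}$ is therefore

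$$
-8i\sum_{x,y}\Big[f_{t-s}(x-y)\,{:}\varphi_x^*(t)\varphi_y(s){:}-{\rm c.c.}\Big]=16\sum_kh_{t-s}(k)\,{:}|\alpha_k|^2{:}\,.
$$

We have $h_{-\tau}=-h_\tau$, and the variables ${:}|\alpha_k|^2{:}$ are orthonormal under $\gamma$. Writing $\langle\cdot\rangle_k$ for the Brillouin-zone average,

$$
A_2(t)=16\int_{\substack{\tau,\tau'>0\\ \tau+\tau'<t}}\langle h_\tau h_{\tau'}\rangle_k\,d\tau\,d\tau'+o(1)\ \longrightarrow\ \Gamma .
$$

Equation (D1) now gives $V_{\rm sampler}\to c_1^2c_2\Gamma=-\Gamma\nu(\nu+\sigma^2)$. Corollary 1 gives $V_{\rm exact}=V_{\rm ring}+\nu B_0$, which tends to $-\Gamma\nu^2$.

Finally, differentiating $q$ gives $\dot q(\tau)=-4\langle\omega_kh_\tau\rangle_k$. Since $q(0)=1$ and $q(\infty)=0$, the function $h=\int_0^\infty h_\tau\,d\tau$ satisfies $\langle\omega_kh\rangle_k=\frac14$. The Cauchy–Schwarz inequality and $\langle\omega_k^2\rangle_k=2d$ yield $\Gamma=16\langle h^2\rangle_k\ge1/(2d)$. ∎
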